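\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\hC}{\hat{\mathbb C}}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\hyp}{\dim_{\mathrm{hyp}}}

\theoremstyle{plain}
\newtheorem*{Main}{Main Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{A Julia set whose buried points have smaller dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a rational map of degree four with a connected Julia set of positive area, whose buried points form a non-empty set of Hausdorff dimension less than two. This answers a question of Curry and Mayer.
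\end{abstract}

\maketitle

\section{Introduction}

\subsection{Buried points and their dimension}
Let $f$ be a rational map of degree at least two. A point of its Julia set $J(f)$ is {\it buried} if it lies on the boundary of no Fatou component. The set $B(f)$ of such points is also known as the {\it residual Julia set}. For a polynomial it is empty, since $J(f)$ is the boundary of the basin of infinity. The first nowhere dense Julia sets with buried points were found by McMullen \cite{Mc1}. Sierpi\'nski carpets and the gaskets of \cite{DMS} provide connected examples.

Makienko conjectured that $B(f)$ is empty only if $f^2$ has a completely invariant Fatou component. After the work of Morosawa \cite{Mo} and Qiao \cite{Q}, this was proved by Curry, Mayer, Meddaugh and Rogers \cite{CMMR} for every Julia set which is not an indecomposable continuum.

When $B(f)$ is non-empty, it is a dense $G_\delta$ subset of $J(f)$, so in the sense of category almost every point is buried. In their 2008 list of problems, Curry and Mayer \cite[Question 6]{CM} asked about the metric size of this set. We write $\dim$ for Hausdorff dimension.

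\medskip
\noindent
{\bf Question.} {\it Is there a rational map with $B(f)\neq\emptyset$ and $\dim B(f)\neq\dim J(f)$? What happens for Sierpi\'nski gasket Julia sets?}

\medskip
\noindent
The answer to the first part is yes:

\begin{Main}
There exists a rational map $f$ of degree four such that
\begin{enumerate}
\item $J(f)$ is connected, and $B(f)$ is homeomorphic to the set of irrational numbers;
\item $J(f)$ has positive area, and $\dim B(f)<2$.
\end{enumerate}
\end{Main}

The next statement shows why such examples are exceptional. Recall that the {\it hyperbolic dimension} $\hyp(f)$ is the supremum of the dimensions of compact forward invariant sets on which $f$ is expanding.

\begin{Thm}\label{lower}
If $f$ is a rational map and $B(f)\neq\emptyset$, then $\dim B(f)\geq\hyp(f)$.
\end{Thm}

For geometrically finite maps $\hyp(f)=\dim J(f)$, see \cite{Mc2}. The gaskets considered in \cite{CM} and \cite{DMS} come from postcritically finite maps. For them, therefore, the two dimensions in the Question agree, which answers its second part. The Julia set of the Main Theorem is not one of these gaskets, although its buried set has the same topological type as theirs.

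By Theorem \ref{lower}, any example must satisfy $\hyp(f)<\dim J(f)$. The first rational maps with this property are the Feigenbaum polynomials of Avila and Lyubich \cite{AL1,AL2}, and our construction relies on their theorem. We embed a copy of one of their Julia sets into the Julia set of a map in the family
\begin{equation}\label{family}
f_s(z)=\frac{z^3(z+s-3)}{Q_s(z)},\qquad Q_s(z)=3(s-1)z^2-(3s-1)z+s .
\end{equation}

Embedded quadratic Julia sets were used by Fu and Yang \cite{FY} to produce carpets of positive area. Here the position of the copy is what matters. All of it has to lie on the boundary of one Fatou component, as it does for a polynomial, and yet this boundary has to be nowhere dense in the Julia set. The first property is arranged in \S\ref{sec:basic}. The second is proved in \S\ref{sec:puzzle}, where the copy is joined to internal rays to form a puzzle. In \S\ref{sec:dim} we show that the orbits which never land on the copy fill a set of dimension less than two. Theorem \ref{lower} is proved in \S\ref{sec:lower}, independently of the rest.

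\section{Basic properties of the family $f_s$}\label{sec:basic}

For the standard facts of iteration theory used below see \cite{Mi}, and for quadratic-like maps see \cite{DH}.

\subsection{Critical points}
Expanding, one checks that
\[
Q_s(z)=z^3(z+s-3)-(z-1)^3(z+s),
\]
and hence
\begin{equation}\label{w}
\frac{f_s(z)}{f_s(z)-1}=\frac{z^3(z+s-3)}{(z-1)^3(z+s)} .
\end{equation}
We assume throughout that $s\notin\{-1,0,1,2,3\}$. Then $f_s$ has degree four, and it fixes $0$, $1$, $\infty$ with local degrees $3$, $3$, $2$. We denote the immediate basins of these points by $U_0$, $U_1$, $U_\infty$. Exactly one critical point remains, and it is simple. The logarithmic derivative of \eqref{w} shows that it is
\[
c_s=\frac{s(3-s)}{2(s-1)} .
\]
Put $v_s=f_s(c_s)$.

Let $s\in(0,1)$. Then $Q_s(0)>0>Q_s(1)$, and the leading coefficient of $Q_s$ is negative. So $f_s$ has two real poles $p_-<0<p_+<1$. On $(-\infty,p_-)$ the function $f_s$ is negative and tends to $-\infty$ at both ends. Therefore
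\[
c_s<p_-\quad\text{and}\quad v_s<0 .
\]

\begin{Lem}\label{ends}
For $s_0=1-2/\sqrt5$ the point $c_{s_0}$ is fixed. For $s=1/2$ the orbit of $c_s$ tends to $\infty$.
\end{Lem}

\begin{proof}
We have
\[
\frac{c_s}{c_s-1}=\frac{s(3-s)}{(2-s)(1+s)},\qquad
\frac{c_s+s-3}{c_s+s}=\frac{(3-s)(2-s)}{s(1+s)} .
\]
By \eqref{w}, the point $c_s$ is fixed if and only if
\[
0=s(3-s)^3-(2-s)(1+s)^3=2(s-1)(5s^2-10s+1),
\]
and $s_0$ is a root. For $s=1/2$ we have $c_s=-5/4$ and
\[
f_s(-x)=-\frac{x^3(2x+5)}{3x^2-x-1}.
\]
Thus $v_s=-625/104<-6$, and $f_s(-x)\leq-4x$ for $x\geq6$.
\end{proof}

\subsection{A quadratic-like restriction}
Let $\Omega=\C\setminus[0,+\infty)$ and $s\in(0,1)$. The domain $\Omega$ is simply connected, and $c_s$ is the only critical point mapped into it. Hence the component $N_s$ of $f_s^{-1}(\Omega)$ containing $c_s$ is a topological disk, and $f_s:N_s\to\Omega$ has degree two.

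\begin{Lem}\label{lens}
Let $s_n\to s$ in $(0,1)$, and let $z_n\in N_{s_n}$ converge to $z$. Then $z\notin(0,1)\cup(1,+\infty)$.
\end{Lem}

\begin{proof}
Since $f_s$ is real, a non-critical real point has a neighborhood in which every preimage of $\R\cup\{\infty\}$ is real. This neighborhood can be chosen locally uniformly in $s\in(0,1)$.

Near $0$ we have $f_s(z)\sim-(3-s)z^3/s$. The interval $(0,1)$ contains no critical value, so it has a lift which leaves $0$ in the direction $e^{i\pi/3}$. By the preceding remark, this lift stays in the upper half-plane and cannot end at the non-critical preimage $-s$ of $1$. So it ends at $1$. Near infinity $f_s(z)\sim-z^2/(3(1-s))$. In the same way, $(1,+\infty)$ has a lift which joins $\infty$ to $1$ in the upper half-plane.

These two arcs and their complex conjugates bound two Jordan domains, whose intersections with $\R$ are $(0,1)$ and $(1,+\infty)$. The connected set $N_s$ misses their boundaries and contains $c_s<0$, so it misses both domains.

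If $z\in(0,1)\cup(1,+\infty)$, then by the first paragraph a fixed disk about $z$ misses the four arcs for all real parameters close to $s$. For these parameters the disk lies in one of the two Jordan domains. It is therefore disjoint from $N_{s_n}$ for large $n$.
\end{proof}

Set $I=[s_0,1/2]$.

\begin{Prop}\label{ql}
There are a simply connected neighborhood $\Lambda\subset\C$ of $I$ and a smooth Jordan domain $W$, with $0,1,\infty\notin\overline W$, which have the following properties. For $s\in\Lambda$ we have $v_s\in W$. If $W_s'$ denotes the component of $f_s^{-1}(W)$ containing $c_s$, then the restrictions
\[
G_s=f_s:W'_s\to W,\qquad s\in\Lambda,
\]
form an analytic family of quadratic-like maps. Moreover, $J(G_s)\subset\partial U_0$.
\end{Prop}

\begin{proof}
Let $\Delta_0(r)$, $\Delta_1(r)$, $\Delta_\infty(r)$ be the closed disks $|z|\leq r$, $|z-1|\leq r$, $|z|\geq1/r$. Choose $r_1\in(0,1/4)$ so that
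\[
f_s(\Delta_a(r))\subset\Delta_a(r/2)\quad\text{and}\quad v_s\notin\Delta_a(r_1)
\]
for $a\in\{0,1,\infty\}$, all $r\leq r_1$, and all $s$ in a complex neighborhood of $I$. In particular $\Delta_0(r_1)\subset U_0$. Next choose $r<r_1/2$ so small that, for $s\in I$, the point $\zeta=-2r$ has three preimages in the interior of $\Delta_0(r_1)$. Put
\[
V=\Omega\setminus\bigl(\Delta_0(r)\cup\Delta_1(r)\cup\Delta_\infty(r)\bigr),
\qquad V_s'=N_s\cap f_s^{-1}(V).
\]
The domain $V$ is simply connected.

The closure $Z$ of $\bigcup_{s\in I}V_s'$ lies in $V$. Indeed, let $z\in Z$. For some $s\in I$ the point $f_s(z)$ is in $\overline V$, so $z$ belongs to none of the disks $\Delta_a(r)$. By Lemma \ref{lens}, it is not on the positive axis either.

For $s\in I$, one preimage of $\zeta$ lies in $(3-s,+\infty)$, and so not in $N_s$. The two preimages in $N_s$ are therefore among the three near $0$. They lie in the slit annulus
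\[
C=V\cap\{|z|<r_1\}\subset U_0 .
\]
By compactness of $I$, there is a connected open set $C'\Subset C$ which contains $\zeta$ and these two preimages for every $s\in I$.

Take a smooth Jordan domain $W\Subset V$ containing $Z$, $C'$, and all $v_s$ with $s\in I$. For $s\in I$ the map $G_s$ has degree two, and $\overline{W_s'}\subset Z\subset W$. Since there are no critical values on $\partial W$, the curve $\partial W'_s$ moves continuously with $s$. So on a small neighborhood $\Lambda$ of $I$ we obtain an analytic family of quadratic-like maps, with $G_s^{-1}(\zeta)\subset C'\subset W\cap U_0$.

We show by induction that $G_s^{-n}(\zeta)\subset U_0$ for all $n\ge0$. Let $y\in G_s^{-(n+1)}(\zeta)$. Join $G_s^n(y)$ to $\zeta$ by a path in $C'$, and lift this path under $G_s^n$ starting from $y$. The lift lies in the Fatou set of $f_s$ and ends in $G_s^{-n}(\zeta)\subset U_0$. Hence $y\in U_0$.

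The point $\zeta$ is outside the filled Julia set of $G_s$, so its iterated preimages accumulate at every point of $J(G_s)$. Since $J(G_s)\subset J(f_s)$, the last claim follows.
\end{proof}

\section{Poincar\'e series for quadratic-like maps}

The {\it Poincar\'e series} of a holomorphic map $g$ is
\[
\Xi_t^g(z)=\sum_{n\geq0}\ \sum_{g^n(y)=z}|Dg^n(y)|^{-t}.
\]
We use the Euclidean metric for polynomials and quadratic-like maps, and the spherical metric for the maps $f_s$. The two are comparable on bounded sets.

Let $g:D'\to D$ be quadratic-like with connected filled Julia set $K(g)$. All inverse branches of its iterates are defined on any disk in the connected set $D\setminus K(g)$. By the Koebe Distortion Theorem, if $\Xi^g_t$ is finite at one point of this set, then it is locally bounded there. The same then holds for all larger exponents.

\begin{Thm}[Avila--Lyubich]\label{AL}
There is an infinitely renormalizable quadratic polynomial $P_*$ such that $J(P_*)$ has positive area and, for some $\delta<2$, the series $\Xi_\delta^{P_*}$ converges on $\C\setminus J(P_*)$.
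\end{Thm}

This combines two results. Feigenbaum polynomials with stationary combinatorics and Julia sets of positive area are constructed in \cite{AL2}. By \cite{AL1}, the critical exponent of the Poincar\'e series of a Feigenbaum map equals its hyperbolic dimension, and in the stationary case this number is less than two whenever the area is positive.

\begin{Lem}\label{qc}
Let $g:D'\to D$ be a quadratic-like map which is hybrid equivalent to $P_*$. Then $K(g)$ has positive area, and for some $t<2$ the series $\Xi^g_t$ is locally bounded on $D\setminus K(g)$.
\end{Lem}

\begin{proof}
Let $\phi$ be a quasiconformal conjugacy from $P_*$ to $g$. We may assume that it is defined near the closure of a domain $O\supset J(P_*)$ bounded by an equipotential. Quasiconformal maps preserve positivity of area, which gives the first claim.

Choose a round disk $E$ which is disjoint from its forward images, and whose double lies in $O\setminus J(P_*)$. Its iterated pullbacks $E_j$ are pairwise disjoint subsets of $O$, and the sets $\phi(E_j)$ are all the pullbacks of $\phi(E)$ under $g$. Put $a_j=\area E_j$ and $b_j=\area\phi(E_j)$. By the Koebe Theorem $\sum a_j^{\delta/2}<\infty$, and it suffices to find $\tau<1$ with $\sum b_j^\tau<\infty$.

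By Bojarski's theorem (see \cite{AIM}), the Jacobian $J_\phi$ belongs to $L^q(O)$ for some $q>1$. Thus the numbers $m_j=\int_{E_j}J_\phi^q$ have a finite sum. H\"older's inequality gives $b_j\leq m_j^{1/q}a_j^{1-1/q}$, and then
\[
\sum b_j^\tau\leq\Bigl(\sum m_j\Bigr)^{\tau/q}\Bigl(\sum a_j^{\sigma}\Bigr)^{1-\tau/q},
\qquad \sigma=\frac{\tau(q-1)}{q-\tau}.
\]
As $\tau\to1$ we have $\sigma\to1$. So $\sigma\geq\delta/2$ for some $\tau<1$, and we take $t=2\tau$.
\end{proof}

\section{Selecting the parameter}

Denote by $\MM$ the Mandelbrot set. We need two results of Douady and Hubbard.

\begin{Thm}[{\cite[Chapters II and IV]{DH}}]\label{DH1}
For an analytic family $(G_s)$ of quadratic-like maps over a topological disk $\Lambda\subset\C$, there is a continuous map $\chi:\Lambda\to\C$ such that $G_s$ is hybrid equivalent to $z^2+\chi(s)$. If $\chi$ is not constant and $\chi(s)\in\MM$, then $\chi$ has positive local degree at $s$. In particular, $\chi(\Lambda)$ is then a neighborhood of $\chi(s)$.
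\end{Thm}

A renormalization is {\it primitive} if the small Julia sets in its cycle are pairwise disjoint.

\begin{Thm}[{\cite[Chapter V]{DH}, see also \cite{Mc3}}]\label{DH2}
Every neighborhood of a point of $\partial\MM$ contains a primitive copy of $\MM$. Thus, given $c\in\MM$, it contains a parameter $c'$ such that $z^2+c'$ has a primitive renormalization hybrid equivalent to $z^2+c$.
\end{Thm}

We apply these to the family of Proposition \ref{ql}. By Lemma \ref{ends}, $\chi(s_0)=0$ and $\chi(1/2)\notin\MM$. Hence $\chi$ is not constant, and it sends some point of $I$ to $\partial\MM$. It follows that there is $s\in\Lambda$ for which $z^2+\chi(s)$ has a primitive renormalization hybrid equivalent to $P_*$.

{\it We fix this parameter until the end of \S\ref{sec:dim}}, and drop it from the notation: $f$, $G$, $W'$, $c$. Let $K$ be the filled Julia set of $G$. Since $G$ is infinitely renormalizable, $K$ is connected and has empty interior. We have obtained:

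\begin{Prop}\label{summary}
The map $f$ has the following properties.
\begin{enumerate}
\item $K$ is a continuum with connected complement, $f(K)=K$, and $c\in K\subset\partial U_0$.
\item Some iterate $f^p$ has a quadratic-like restriction $g$, hybrid equivalent to $P_*$, whose filled Julia set $K_0$ satisfies $c\in K_0\subset K$. The sets $K_j=f^j(K_0)$, $0\leq j<p$, are pairwise disjoint.
\end{enumerate}
\end{Prop}

The set $f^{-n}(\partial U_0)$ is the union of the boundaries of the finitely many components of $f^{-n}(U_0)$. Therefore
\begin{equation}\label{avoid}
B(f)\cap f^{-n}(K)=\emptyset\quad\text{for all }n\geq0 .
\end{equation}

\section{A puzzle partition for $f$}\label{sec:puzzle}

\subsection{Internal rays}

\begin{Lem}\label{fatou}
No Fatou component has its boundary in $K$. The Fatou set is the union of the basins of $0$, $1$, $\infty$, and $J(f)$ is connected.
\end{Lem}

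\begin{proof}
A Fatou component with boundary in $K$ would be the whole connected set $\hC\setminus K$. But this set contains both $0$ and $1$.

The boundary of a rotation domain lies in the closure of the postcritical set, and hence in $K$. So there are no rotation domains. As $c\in J(f)$, there are no further attracting or parabolic cycles. Sullivan's theorem now gives the second claim.

Each $U_a$ contains no critical point other than $a$, so it is a disk with a global B\"ottcher coordinate. The other Fatou components contain no critical points, so they are disks as well. Hence $J(f)$ is connected.
\end{proof}

In the B\"ottcher coordinates, $f$ acts as $z^3$ on $U_0$ and on $U_1$, and as $z^2$ on $U_\infty$. Thus there are five fixed internal rays: two in $U_0$, two in $U_1$, and one in $U_\infty$. Each lands at a fixed point in $J(f)$. Counted with multiplicity, $f$ has five fixed points, namely $0$, $1$, $\infty$ and the two fixed points of $G$. Consequently {\it all five rays land on $K$}.

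\begin{Prop}\label{exist}
The set $B(f)$ is a dense $G_\delta$ subset of $J(f)$, and its complement in $J(f)$ is dense.
\end{Prop}

\begin{proof}
Let $a\in\{0,1\}$. The two fixed rays of $U_a$, together with $a$, form a crosscut of the simply connected domain $\hC\setminus K$. It divides this domain into two sides, each containing one half of $U_a$.

Both sides meet $J(f)$. Otherwise one of them would be contained in $U_a$, and would coincide with a half $H$ of $U_a$. Then $\overline H\subset U_a\cup K$. Since $f(H)=U_a\setminus\{a\}$, we would get
\[
\overline{U_a}=f(\overline H)\subset U_a\cup K,
\]
contrary to Lemma \ref{fatou}.

Every Fatou component other than $U_a$ lies on one side, so its boundary omits the Julia points on the other side. Using both values of $a$, we see that $\partial U_0$, $\partial U_1$, $\partial U_\infty$ are proper subsets of $J(f)$. They are closed and forward invariant, hence nowhere dense in $J(f)$, and so are their iterated preimages. The set $B(f)$ is the complement of all these sets, and Baire's theorem applies. The last claim follows from \eqref{avoid}.
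\end{proof}

\subsection{Puzzle pieces}
Puzzles for rational maps which are cut out by internal rays of Fatou components appear, for example, in \cite{Ro} and \cite{AY}. In our version the whole continuum $K$ is included in the cut.

\begin{Def}
Let $Y$ be the union of $K$, the five fixed rays, and three closed disks about $0$, $1$, $\infty$ bounded by equipotentials. A {\it puzzle piece of depth} $n$ is a component of $\hC\setminus f^{-n}(Y)$.
\end{Def}

The set $Y$ is a continuum, $f(Y)\subset Y$, and $Y$ contains the forward invariant set
\[
P=K\cup\{0,1,\infty\},
\]
which includes all critical values. Hence the pieces of depth $0$ are simply connected, and $f^n$ maps each piece of depth $n$ conformally onto one of them.

We have $Y\cap J(f)=K$, so by \eqref{avoid} no buried point lies in $f^{-n}(Y)$. Each $x\in B(f)$ therefore belongs to a nested sequence of pieces $X_n(x)$ of depth $n$, whose boundaries miss $B(f)$.

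\begin{Lem}\label{cover}
There are finitely many pieces of depth $0$. Each is a finite union of connected sets, every one of which lies either in $W$ or in a closed round disk disjoint from $P$.
\end{Lem}

\begin{proof}
Let $\Phi:\hC\setminus K\to\D$ be a Riemann map. It sends each of the five rays to an arc which lands at a point of $\partial\D$. So $\partial\D\cup\Phi(Y\setminus K)$ is a locally connected continuum with finitely many complementary components in $\D$, and these are the images of the pieces of depth $0$. Their boundaries are locally connected. By Carath\'eodory's theorem, each of them is a finite union of connected sets of diameter less than any given $\varepsilon$.

Let $S$ be one of these sets. If $S$ misses the compact set $\Phi(\hC\setminus W)\subset\D$, then $\Phi^{-1}(S)\subset W$. Otherwise $\Phi^{-1}(S)$ contains a point outside $W$ and outside the three disks of $Y$, and its diameter tends to zero with $\varepsilon$. All such points are at a definite distance from $P$, which proves the claim.
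\end{proof}

We will use the classical Shrinking Lemma (see \cite{LM}). As $f$ has no rotation domains, it says that if a closed Jordan disk is disjoint from $P$, then the diameters of its pullbacks under $f^n$ tend to zero uniformly as $n\to\infty$.

\begin{Lem}\label{Wlimit}
Let $Z_k$ be a component of $f^{-n_k}(W)$, where $n_k\to\infty$. Then every Hausdorff limit of the sets $\overline{Z_k}$ is either a point, or a subset of $f^{-j}(K)$ for some $j$.
\end{Lem}

\begin{proof}
The set $f^{-1}(W)$ consists of $W'$ and two more Jordan disks $W_1$, $W_2$. The closures of the three are disjoint. Hence $\overline{W_1}$ and $\overline{W_2}$ miss $P$.

We pass to subsequences freely. If $f^j(Z_k)\subset W'$ for all $j<n_k$, then $Z_k\subset G^{-n_k}(W)$, and the limit lies in $K$. Otherwise, let $j_k<n_k$ be the largest $j$ for which this inclusion fails. Then
\[
f^{j_k+1}(Z_k)\subset G^{-(n_k-j_k-1)}(W)
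\quad\text{and}\quad f^{j_k}(Z_k)\subset W_1\cup W_2 .
\]
If $j_k\to\infty$, the limit is a point by the Shrinking Lemma. If $j_k=j$ is constant, the limit lies in $f^{-(j+1)}(K)$.
\end{proof}

\begin{Thm}\label{shrink}
For every $x\in B(f)$ we have $\bigcap_n\overline{X_n(x)}=\{x\}$.
\end{Thm}

\begin{proof}
Denote this continuum by $X$. By Lemma \ref{cover}, the piece $X_n(x)$ is covered by a bounded number of pullbacks under $f^n$ of $W$ and of finitely many fixed closed disks disjoint from $P$. Pass to a subsequence along which all of these converge. By the Shrinking Lemma and Lemma \ref{Wlimit}, $X$ is contained in the union of a finite set and $f^{-j}(K)$, for some $j$. The latter set is closed and does not contain $x$. So $x$ is an isolated point of the continuum $X$.
\end{proof}

The sets $X_n(x)\cap B(f)$ are open and closed in $B(f)$, so $B(f)$ is zero-dimensional. By Proposition \ref{exist}, it is a non-empty Polish space in which every compact set has empty interior. The Alexandrov--Urysohn theorem \cite[Theorem 7.7]{Ke} says that these properties characterize the irrationals. Together with Lemma \ref{fatou}, this gives:

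\medskip
\noindent
{\bf Main Theorem, the topological part.} {\it The Julia set $J(f)$ is connected, and $B(f)$ is homeomorphic to the set of irrational numbers.}

\section{Dimension of the buried set}\label{sec:dim}

We cut backward orbits at their visits to the complement of a neighborhood of the small Julia sets $K_j$. Lemma \ref{qc} controls each segment, and an area estimate controls their concatenations. The argument is modeled on the theory of infinite conformal iterated function systems \cite{MU}.

\subsection{The first return operator}
Let $D^+$ be the range of $g$, which we take to be bounded. For a large $m$ put $D=g^{-m}(D^+)$, $D_0=g^{-1}(D)$, and $D_j=f^j(D_0)$ for $0<j<p$. As $m$ grows, $D$ shrinks to $K_0$ and $D_j$ shrinks to $K_j$. We may therefore assume that $D,D_1,\dots,D_{p-1}$ are pairwise disjoint, and that $\overline{D_j}$ contains no critical point for $0<j<p$. Set
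\[
T=D_0\cup\dots\cup D_{p-1},\qquad A=J(f)\setminus T .
\]

The compact set $A$ contains no critical point. It is also disjoint from the closure of the postcritical set, which lies in $\{0,1,\infty\}\cup\bigcup K_j$. We cover $A$ by finitely many round disks $E_i$, centered at points $z_i\in A$, whose doubles miss this closure.

An orbit segment in $T$ runs through the sets $D_j$ in cyclic order. Hence an orbit which eventually stays in $T$ lands in $K_0$. By \eqref{avoid},
\begin{equation}\label{visits}
\text{the orbit of every buried point visits $A$ infinitely often.}
\end{equation}

For $z\in A$, consider orbit segments $y_0\mapsto y_1\mapsto\dots\mapsto y_n=z$ with the weights $|Df^n(y_0)|^{-t}$. The sum of all these weights is $\Xi_t(z)=\Xi^f_t(z)$. Let $S_t(z)$ be the sum over the segments with $n\geq0$ and $y_0,\dots,y_{n-1}\in T$. Note that $S_t\geq1$. For a non-negative function $u$ on $A$, put
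\[
\LL_tu(z)=\sum|Df^n(y_0)|^{-t}\,u(y_0),
\]
where the sum is over the segments with $n\geq1$, $y_0\in A$ and $y_1,\dots,y_{n-1}\in T$. Cutting an arbitrary segment at its visits to $A$, we obtain
\begin{equation}\label{renewal}
\Xi_t=\sum_{k\geq0}\LL_t^kS_t\quad\text{on }A .
\end{equation}

\begin{Lem}\label{one}
There is $\delta\in(0,2)$ such that $S_t$ and $\LL_t1$ are bounded on $A$ for every $t\in[\delta,2]$.
\end{Lem}

\begin{proof}
Let $\delta$ be the exponent which Lemma \ref{qc} provides for $g$. If $z\in A$ has no preimage in $T$, then $S_t(z)=1$. Otherwise $z$ lies in the compact subset $\overline D\setminus D_0$ of $D^+\setminus K_0$, where $\Xi_t^g$ is bounded.

In the second case, a segment counted in $S_t(z)$ consists of fewer than $p$ steps through $D_1,\dots,D_{p-1}$, followed by an orbit segment of $g$ ending at $z$. The derivative of $f$ is bounded below on $D_1\cup\dots\cup D_{p-1}$, and each segment of $g$ arises boundedly many times. So $S_t(z)\leq\mathrm{const}\cdot\Xi_t^g(z)$.

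Finally, deleting $y_0$ from a segment counted in $\LL_t1$ leaves one counted in $S_t$. Thus $\LL_t1\leq4\,(\min_A|Df|)^{-t}S_t$.
\end{proof}

\subsection{Convergence below the exponent two}

\begin{Lem}\label{two}
The function $\Xi_2$ is bounded on $A$.
\end{Lem}

\begin{proof}
The Julia set is nowhere dense, so each $E_i$ meets one of the three attracting basins. It therefore contains a smaller disk $E_i'$ which is disjoint from all its forward images. The iterated pullbacks of $E_i'$ are pairwise disjoint, and so have finite total area. By the Koebe Theorem, this total area is comparable to $\Xi_2(z)$, uniformly for $z\in E_i$.
\end{proof}

\begin{Prop}\label{below}
There is $t<2$ such that $\Xi_t$ is bounded on $A$.
\end{Prop}

\begin{proof}
Put $h=\sum_{k\geq0}\LL_2^k1$. By \eqref{renewal} and Lemma \ref{two}, there is $M>1$ with $1\leq h\leq\Xi_2\leq M$. Hence
\[
\LL_2h=h-1\leq(1-1/M)\,h .
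\]
By Lemma \ref{one}, there is $M'$ with $\LL_\delta h\leq M'\leq M'h$. For $\theta\in(0,1)$ and $t=\theta\delta+2(1-\theta)$, H\"older's inequality gives
\[
\LL_th\leq(\LL_\delta h)^\theta(\LL_2h)^{1-\theta}\leq\kappa h,
\qquad\kappa=(M')^\theta(1-1/M)^{1-\theta}.
\]
Choose $\theta$ so small that $\kappa<1$. Since $S_t\leq(\sup_AS_t)\,h$, formula \eqref{renewal} yields
\[
\Xi_t\leq\frac{M\sup_AS_t}{1-\kappa}.\qedhere
\]
\end{proof}

Let $t$ be this exponent. By \eqref{visits}, for every $N$ the set $B(f)$ is covered by the components of $f^{-n}(E_i)$ with $n\geq N$. By the Koebe Theorem, the sum of the $t$-th powers of their diameters is at most a constant times
\[
\sum_i\ \sum_{n\geq N}\ \sum_{f^n(y)=z_i}|Df^n(y)|^{-t}.
\]
This tends to zero as $N\to\infty$, by Proposition \ref{below}. Hence $\dim B(f)\leq t<2$. On the other hand, $J(f)$ contains $K_0$, which has positive area by Lemma \ref{qc}. This completes the proof of:

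\medskip
\noindent
{\bf Main Theorem, the metric part.} {\it The Julia set $J(f)$ has positive area, and $\dim B(f)<2=\dim J(f)$.}

\section{The lower bound}\label{sec:lower}

In this section $f$ is an arbitrary rational map with $B(f)\neq\emptyset$. We use a standard consequence of Bowen's formula (see \cite{MU}). Suppose that finitely many conformal contractions $\phi_i$, univalent near a closed round disk $\overline D$, map it to pairwise disjoint subsets of $D$. If
\begin{equation}\label{bowen}
\sum_i\inf_D|D\phi_i|^t>1,
\end{equation}
then their limit set has dimension at least $t$.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $H$ be a compact forward invariant expanding set, and let $0<t<\dim H$. We have to show that $\dim B(f)\geq t$.

We first find inverse branches satisfying \eqref{bowen}, following the argument of \cite{Re}. By expansion, there is $r>0$ with the following property. For $x\in H$ and $n\geq0$, the branch of $f^{-n}$ sending $f^n(x)$ to $x$ is univalent on the disk of radius $3r$ about $f^n(x)$, and its image shrinks to $x$ as $n\to\infty$.

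Cover $H$ by finitely many disks of radius $r/2$. Every orbit in $H$ visits one of them infinitely often. So for one of these disks, the set $H'$ of its points in $H$ which return to it infinitely often has dimension greater than $t$. Let $D$ be the concentric disk of radius $r$.

Given a small $\varepsilon$, choose for each $x\in H'$ a return time whose inverse branch $\phi_x$ satisfies $d_x=\diam\phi_x(D)<\varepsilon$. Then $\phi_x(\overline D)\subset D$, and $|D\phi_x|$ is comparable to $d_x$ on $D$. Apply the Vitali covering lemma to the disks of radius $2d_x$ about the points $x$. It selects disjoint disks whose fivefold enlargements cover $H'$. As $\dim H'>t$, the sum of $d_x^t$ over the selected disks tends to infinity when $\varepsilon\to0$. So finitely many of the selected branches $\phi_1,\dots,\phi_m$ satisfy \eqref{bowen}. Denote the sum in \eqref{bowen} by $\sigma>1$, and write $\phi_w$ for the composition given by a word $w$.

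Now let $F$ be the union of the boundaries of the periodic Fatou components. There are finitely many such components, so $F$ is closed. It is forward invariant, and $F\neq J(f)$ because $B(f)\neq\emptyset$. By Sullivan's theorem, every point of $J(f)\setminus B(f)$ eventually lands in $F$. Thus a Julia point whose orbit visits the complement of $F$ infinitely often is buried.

The limit set of $\phi_1,\dots,\phi_m$ is an uncountable subset of $J(f)$. Choose a point $x$ in it which lies on no critical orbit. Iterated preimages of any Julia point are dense in $J(f)$. So $x$ has an iterated preimage outside $F$, which in turn has an iterated preimage $x'\in D$. Let $\psi$ be the local inverse branch sending $x$ to $x'$. Take a long word $w$ with $x\in\phi_w(\overline D)$. Then $\psi\circ\phi_w$ is univalent near $\overline D$ and maps $\overline D$ into $D$, and one of the intermediate images of $\overline D$ is disjoint from $F$.

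Consider the maps $\phi_u\circ\psi\circ\phi_w$, where $u$ runs over all words of length $N$. They have disjoint images, and for them the sum in \eqref{bowen} is at least $\mathrm{const}\cdot\sigma^N$. For large $N$ they are contractions and this sum exceeds one. Their limit set lies in $J(f)$ and has dimension at least $t$. Each of its points visits the complement of $F$ infinitely often, and so is buried.
\end{proof}

\end{document}
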